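\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}

\title{Moving between partitions into degenerate subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $d$-degenerate graph on $n$ vertices. Given integers $p_1\geq\dots\geq p_s\geq 0$, a $(p_1,\dots,p_s)$-partition of $G$ divides its vertices into $s$ parts, the $i$th of which induces a $p_i$-degenerate graph. Suppose that $s$ is fixed and that $\sum_{i\geq 3}(p_i+1)>d$, so that any two parts can be left empty. We prove that if $G$ has maximum degree $n^{o(1)}$, then any such partition can be turned into any other, one vertex at a time, with each vertex moving only $n^{o(1)}$ times. In particular, the $k$-recolouring graph of $G$ has diameter $n^{1+o(1)}$ for every fixed $k\geq d+3$. For graphs of bounded maximum degree, this proves Cereceda's conjecture for every number of colours except $d+2$, and it proves a conjecture of Bartier et al.\ up to a factor $n^{o(1)}$. Since the diameter can be quadratic with $d+2$ colours, it also determines exactly how many colours these graphs need for a subquadratic bound.
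\end{abstract}

\section{Introduction}

Many theorems on colouring remain true when independent sets are replaced by the degenerate graphs of Lick and White~\cite{lick}. Brooks' theorem is the main example~\cite{toft}. Algorithmic versions of such results are closely tied to reconfiguration, where one asks how quickly one solution can be changed into another~\cite{bonamy}. The subject of this paper is the reconfiguration of partitions into degenerate subgraphs, for graphs of bounded maximum degree.

A graph $G=(V,E)$ is \emph{$d$-degenerate} if $V$ can be ordered so that each vertex has at most $d$ earlier neighbours. Given integers $p_1\geq\dots\geq p_s\geq 0$, a \emph{$(p_1,\dots,p_s)$-partition} of $G$ is an ordered partition of $V$ into possibly empty sets $V_1,\dots,V_s$ such that each $G[V_i]$ is $p_i$-degenerate. When every $p_i$ is zero, this is a proper $s$-colouring. A \emph{move} puts one vertex into a different part, in such a way that the result is again a $(p_1,\dots,p_s)$-partition. The \emph{$k$-recolouring graph} $\mathcal{R}_k(G)$ has the proper $k$-colourings of $G$ as its vertices and the moves as its edges.

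Our question is the following.

\begin{problem}\label{problem}
Given a $d$-degenerate graph on $n$ vertices, how many moves are needed to turn one $(p_1,\dots,p_s)$-partition into another?
\end{problem}

Let us recall what is known. A single partition can be found greedily as soon as $\sum_i(p_i+1)>d$. Abu-Khzam, Feghali and Heggernes~\cite{afh} studied how efficiently a partition can be found in a graph of bounded maximum degree, at Brooks' bound and beyond it. Their algorithmic conjecture was proved by Corsini et al.~\cite{corsini}, and further hardness results appear in~\cite{crane}.

Problem~\ref{problem} itself has been studied mainly for colourings. If $G$ is $d$-degenerate and $k\geq d+2$, then $\mathcal{R}_k(G)$ is connected~\cite{cereceda,dyer}. Cereceda~\cite{cereceda} conjectured that its diameter is then $O(n^2)$, and Bartier et al.~\cite{bartier} conjectured that the diameter is $O(n)$ once $k\geq d+3$. Here and below, implied constants may depend on $d$ and $k$. Bousquet and Perarnau~\cite{perarnau} proved a linear bound for $k\geq 2d+2$. Bousquet and Heinrich~\cite{heinrich} proved a quadratic bound for $k\geq\frac32(d+1)$. For fewer colours they obtained polynomial bounds whose degree grows with $d$, namely $O(n^{d+1})$ for $k=d+2$ and $O(n^{\lceil (d+1)/2\rceil})$ for $k=d+3$. Better bounds are known when $k$ exceeds the maximum average degree by more than one~\cite{feghali,zheng}, but that parameter can be close to $2d$. Linear bounds with $d+O(1)$ colours are known in special classes, such as chordal graphs of bounded maximum degree with $d+4$ colours~\cite{chordal} and graphs of treewidth two with five colours~\cite{twtwo}.

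In the first part of this paper we show that two spare parts are enough for an almost linear bound.

\begin{theorem}\label{thm:main}
For every $s\geq 3$ there is a constant $C_s$ with the following property. Let $G$ be a $d$-degenerate graph with $n$ vertices and maximum degree at most $\Delta$, where $2\leq\Delta\leq n$. Let $p_1\geq\dots\geq p_s\geq 0$ be integers with $\sum_{i=3}^s(p_i+1)>d$. Then any two $(p_1,\dots,p_s)$-partitions of $G$ are joined by a sequence of moves in which each vertex moves at most
\[
\exp\Bigl(C_s\,(\log n)^{1-\frac{1}{s-1}}\,(\log\Delta)^{\frac{1}{s-1}}\Bigr)
\]
times.
\end{theorem}

The bound is $n^{o(1)}$ whenever $\Delta=n^{o(1)}$, and for colourings the hypothesis reads $k\geq d+3$. To our knowledge, no subquadratic bound was known for $d\geq 2$ and any $k\leq 2d+1$, even for graphs whose maximum degree is at most a large constant.

Theorem~\ref{thm:main} is proved in Section~\ref{section:upper}. From Bousquet and Heinrich~\cite{heinrich} we take the induction that freezes a greedily built colour class, and the sweep that clears a colour from the last vertex to the first. In their argument each step of the sweep recolours the whole graph, which costs a factor $n$ per colour. We confine each step to a ball and repair the damage periodically at larger and larger scales, as is common for dynamic data structures~\cite{bentley}. The main new point is Lemma~\ref{lem:ring}. It carries out a repair inside a ring that is coloured greedily in the opposite order of the colours, so that no spare colour is used up by the induction.

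One may ask whether a single spare part would do. Bonamy et al.~\cite{lignos} showed that chordal graphs can need quadratically many moves with $d+2$ colours. In the second part of the paper we give, for completeness, a short proof of this fact for an example of bounded maximum degree.

\begin{theorem}\label{thm:lower}
For all $d\geq 1$ and $n\geq d+2$, there is a $d$-degenerate graph with $n$ vertices and maximum degree at most $2d$ that has two $(d+2)$-colourings at distance at least $(n-d-1)^2/(8d+8)$.
\end{theorem}

This is proved in Section~\ref{section:lower}. Since no move is possible in a $(d+1)$-colouring of $K_{d+1}$, the two theorems give the following picture.

\begin{corollary}\label{cor:threshold}
Fix $d\geq 1$, $\Delta\geq 2d$ and $k\geq d+1$. The largest diameter of $\mathcal{R}_k(G)$ over all $d$-degenerate graphs $G$ with $n>d$ vertices and maximum degree at most $\Delta$ is
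\begin{itemize}
\item[(i)] infinite if $k=d+1$;
\item[(ii)] finite but $\Omega(n^2)$ if $k=d+2$;
\item[(iii)] $n^{1+o(1)}$ if $k\geq d+3$.
\end{itemize}
\end{corollary}

\section{An almost linear bound}\label{section:upper}

We begin with the setting in which the induction takes place.

Throughout this section we fix a connected graph $G$ with a linear order on its vertices, and integers $q\geq 2$ and $\ell\geq 1$ such that $G$ has fewer than $q^\ell$ vertices. \emph{All distances are measured in $G$.} We write $N_r(X)$ for the set of vertices at distance at most $r$ from $X$, and $b(r)$ for the largest size of a ball $N_r(\{v\})$.

We use capacities, in the manner of variable degeneracy~\cite{toft}. Let $V\subseteq V(G)$. The \emph{parents} of $v\in V$ are its earlier neighbours in $V$, and they form a set $P(v)$. Its \emph{children} are its later neighbours in $V$. An \emph{instance} on $V$ with $s$ colours assigns an integer $f(v,c)\geq 0$ to every $v\in V$ and $c\in[s]=\{1,\dots,s\}$, subject to
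\begin{equation}\label{eq:spare}
\sum_{c\in[s]\setminus Z}f(v,c)>|P(v)|\qquad\text{for all $v\in V$ and all $Z\subseteq[s]$ with $|Z|\leq 2$.}
\end{equation}
When we work in an instance on $V$, sets such as $N_r(X)$ are tacitly intersected with $V$.

Let $\varphi\colon V\to[s]$ be any map. A colour $c$ is \emph{open} at $v$ if fewer than $f(v,c)$ parents of $v$ have colour $c$. By \eqref{eq:spare},
\begin{equation}\label{eq:three}
\text{under any map, at least three colours are open at every vertex.}
\end{equation}
The map $\varphi$ is \emph{valid} at $v$ if $\varphi(v)$ is open at $v$. It is \emph{greedy} at $v$ if $\varphi(v)$ is the least open colour, and \emph{antigreedy} at $v$ if $\varphi(v)$ is the greatest open colour. By \eqref{eq:three}, a map does not use colour $s$ where it is greedy, nor colour $1$ where it is antigreedy. A \emph{solution} is a map that is valid everywhere. Two solutions are \emph{$(X,T)$-connected} if they are joined by a sequence of solutions, consecutive ones differing at one vertex, in which only vertices of $X$ change colour and each does so at most $T$ times.

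Given $U\subseteq V$ and a map $\varphi$, the \emph{restriction to $U$ relative to $\varphi$} has capacities
\[
f'(v,c)=\max\bigl\{0,\ f(v,c)-|\{p\in P(v)\setminus U:\varphi(p)=c\}|\bigr\}.
\]
Each lost parent lowers the left side of \eqref{eq:spare} by at most one, so this is an instance on $U$. A colour is open at $v\in U$ under a map on $U$ if and only if it is open in the original instance after that map is extended by $\varphi$.

Our first lemma joins two greedy solutions across a wall of bounded thickness, dealing with one colour at a time. A related gluing property is known for $(d+2)$-colourings of $\mathbb{Z}^d$~\cite{alon}. What matters here is conclusion (b).

\begin{lemma}\label{lem:glue}
Consider an instance on $V$ with $s$ colours, and let $\delta\colon V\to\mathbb{Z}$ differ by at most one on adjacent vertices. Let $\varphi^+$ be a map that is valid wherever $\delta>0$, and let $\varphi^-$ be a map that is valid wherever $\delta<0$. Suppose that $\varphi^+$ is greedy on all of $\{0<\delta<2s\}$ or antigreedy on all of it, and that the same holds for $\varphi^-$ on $\{-2s<\delta<0\}$. Then there is a solution $\chi$ such that
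\begin{itemize}
\item[(a)] $\chi=\varphi^+$ wherever $\delta\geq 2s$, and $\chi=\varphi^-$ wherever $\delta\leq-2s$;
\item[(b)] if $\chi(v)\in\{1,s\}$, then $\chi(v)=\varphi^+(v)$ or $\chi(v)=\varphi^-(v)$.
\end{itemize}
\end{lemma}

We say that $\chi$ is obtained by \emph{gluing $(\varphi^+,\varphi^-)$ along $\delta$}.

\begin{proof}
Put $\rk^+(c)=c$ if $\varphi^+$ is greedy in the hypothesis, and $\rk^+(c)=s+1-c$ otherwise. Define $\rk^-$ from $\varphi^-$ in the same way. Set
\[
\chi(v)=\varphi^+(v)\ \text{ if }\ \delta(v)\geq 2\rk^+(\varphi^+(v)),\qquad
\chi(v)=\varphi^-(v)\ \text{ if }\ -\delta(v)\geq 2\rk^-(\varphi^-(v)),
\]
and call these vertices \emph{settled}. This already gives (a).

We colour the unsettled vertices in increasing order. Let $v$ be the next one, and suppose that $\delta(v)\geq 0$. (The case $\delta(v)<0$ is symmetric.) Then $\delta(v)<2s$. Put
\[
j(v)=\max\bigl\{0,\lfloor(\delta(v)-1)/2\rfloor\bigr\}.
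\]
We claim that no colour $c$ with $\rk^+(c)\leq j(v)$ is open at $v$ under $\chi$. Indeed, if such a colour exists, then $\delta(v)\geq 3$. As $v$ is unsettled, $\rk^+(\varphi^+(v))>\delta(v)/2>\rk^+(c)$, so $c$ is not open at $v$ under $\varphi^+$. Every parent $p$ of $v$ with $\varphi^+(p)=c$ has $\delta(p)\geq\delta(v)-1\geq 2\rk^+(c)$, and so it is settled with $\chi(p)=c$. This proves the claim. By \eqref{eq:three}, some colour $c$ with $j(v)+2\leq\rk^+(c)\leq s-1$ is therefore open at $v$, and we give this colour to $v$. It is neither $1$ nor $s$, so (b) holds.

It remains to check that $\chi$ is valid at a settled vertex $v$. By symmetry we may assume that $\delta(v)\geq 2t$, where $t=\rk^+(\varphi^+(v))$. Every parent $p$ of $v$ has $\delta(p)\geq 2t-1>0$. If $p$ is settled, then $\chi(p)=\varphi^+(p)$. If not, then $j(p)\geq t-1$, so $\rk^+(\chi(p))\geq t+1$ and $\chi(p)\neq\chi(v)$. Hence every parent that shares the colour of $v$ under $\chi$ also does so under $\varphi^+$, and $\varphi^+$ is valid at $v$.
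\end{proof}

The statement that we prove by induction says that a local difference between two otherwise greedy solutions can be removed locally. Put $R_2=T_2=0$ and, for $s\geq 3$,
\begin{equation}\label{eq:rec}
R_s=(\ell+1)(3R_{s-1}+12s+6),\qquad T_s=20\,\ell q\,b(R_s)\,(T_{s-1}+1).
\end{equation}

\begin{proposition}\label{prop:local}
Consider an instance on $V$ with $s\geq 2$ colours, and let $D\subseteq V$. If two solutions agree outside $D$ and are both greedy outside $D$, then they are $(N_{R_s}(D),T_s)$-connected.
\end{proposition}

For $s=2$, condition \eqref{eq:spare} forces $V$ to be empty. In the next three lemmas we fix $s\geq 3$, \emph{assume Proposition~\ref{prop:local} for $s-1$ colours}, and consider an arbitrary instance with $s$ colours. We write
\[
R=R_{s-1},\qquad T=T_{s-1},\qquad K=3R+8s+5,\qquad w=K+4s+1,
\]
so that $R_s=(\ell+1)w$. The first of these lemmas is a local form of the freezing argument of~\cite{heinrich}.

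\begin{lemma}\label{lem:freeze}
Let $\varphi$ and $\psi$ be solutions that agree outside a set $X$. Suppose that either
\begin{itemize}
\item $\varphi$ is greedy on $N_{R+2}(X)$ and $\psi^{-1}(1)\subseteq\varphi^{-1}(1)$, or
\item $\varphi$ is antigreedy on $N_{R+2}(X)$ and $\psi^{-1}(s)\subseteq\varphi^{-1}(s)$.
\end{itemize}
Then $\varphi$ and $\psi$ are $(N_{R+1}(X),T+1)$-connected.
\end{lemma}

\begin{proof}
Reversing the order of the colours exchanges the two cases, so we treat the first. Starting from $\psi$, give colour $1$ to the vertices of $\varphi^{-1}(1)\setminus\psi^{-1}(1)\subseteq X$, one at a time, and call the result $\psi'$. At every stage the first colour class is contained in that of $\varphi$, and every other class is contained in the corresponding class of $\psi$. So all these maps are solutions.

Let $U=N_{R+2}(X)\setminus\varphi^{-1}(1)$. The solutions $\varphi$ and $\psi'$ agree outside $U$, and we restrict to $U$ relative to them. Since $\varphi$ is greedy on $U$, every $v\in U$ has at least $f(v,1)$ parents of colour $1$, all outside $U$. Thus colour $1$ has capacity zero throughout the restriction, and deleting it leaves an instance with $s-1$ colours.

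In this instance $\varphi$ and $\psi'$ are solutions. Outside $N_1(X)$ they agree and are both greedy, because there they agree at each vertex and at its parents. By the induction hypothesis they are $(N_{R+1}(X),T)$-connected. Extend each solution in the sequence by $\varphi$. The extension is valid on $U$. It is valid at the vertices of colour $1$, as that class does not change. It is valid outside $N_{R+2}(X)$, as neither these vertices nor their parents change.
\end{proof}

Lemma~\ref{lem:freeze} needs one of the solutions to be greedy on $X$ itself. In the next lemma we only ask that colour $s$ be absent from $X$.

\begin{lemma}\label{lem:ring}
Let $\varphi$ and $\psi$ be solutions that agree outside a set $X$. If both are greedy on $N_K(X)\setminus X$ and neither uses colour $s$ on $X$, then they are $(N_K(X),4(T+1))$-connected.
\end{lemma}

\begin{proof}
We may assume that $X$ is not empty. Write $\rho(v)=\dist(v,X)$, and let $\beta$ be the solution that is antigreedy everywhere. It does not use colour $1$.

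Glue $(\varphi,\beta)$ along $\rho-(6s+2R+4)$ to obtain a solution $\chi$. It has the following properties.
\begin{itemize}
\item[(i)] $\chi=\varphi=\psi$ wherever $\rho\geq 8s+2R+4$.
\item[(ii)] $\chi=\beta$ wherever $\rho\leq 4s+2R+4$, so $\chi$ is antigreedy wherever $\rho\leq 4s+2R+3$.
\item[(iii)] If $\chi(v)=1$, then $\varphi(v)=\psi(v)=1$.
\end{itemize}
For (iii), note that $v\notin X$ by (ii) and use Lemma~\ref{lem:glue}(b). These properties are symmetric in $\varphi$ and $\psi$. It is therefore enough to deduce from them that $\varphi$ and $\chi$ are $(N_K(X),2(T+1))$-connected.

Glue $(\varphi,\chi)$ along $(2s+R+2)-\rho$, which is allowed by (ii) and the hypothesis on $\varphi$. The resulting solution $\chi'$ equals $\varphi$ wherever $\rho\leq R+2$, and it equals $\chi$ wherever $\rho\geq 4s+R+2$. Informally, $\chi'$ is $\varphi$ with an antigreedy ring drawn around $X$.

We first build the ring. By (i), $\varphi$ and $\chi'$ agree outside
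\[
Y=\{R+3\leq\rho\leq 8s+2R+3\}.
\]
We have $N_{R+2}(Y)\subseteq N_K(X)\setminus X$, and $\varphi$ is greedy on this set. By (iii) and Lemma~\ref{lem:glue}(b), every vertex of colour $1$ under $\chi'$ has colour $1$ under $\varphi$. By the first case of Lemma~\ref{lem:freeze}, $\varphi$ and $\chi'$ are $(N_K(X),T+1)$-connected.

We then fill the ring in. The solutions $\chi$ and $\chi'$ agree outside $Y'=\{\rho\leq 4s+R+1\}$, and by (ii) $\chi$ is antigreedy on $N_{R+2}(Y')$. The solution $\varphi$ does not use colour $s$ on $Y'$, since it avoids $s$ on $X$ and is greedy on $Y'\setminus X$. So, by Lemma~\ref{lem:glue}(b), every vertex of colour $s$ under $\chi'$ has colour $s$ under $\chi$. By the second case of Lemma~\ref{lem:freeze}, $\chi$ and $\chi'$ are $(N_K(X),T+1)$-connected.
\end{proof}

It remains to remove colour $s$. An arbitrary partition into degenerate subgraphs need not respect the order of $G$, so we allow the starting map to be invalid on $D$. Call a map \emph{$\varphi$-safe} if it agrees with $\varphi$ on some initial segment of $V$ and is valid at every vertex after that segment.

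\begin{lemma}\label{lem:clear}
Let $\varphi$ be a map that is greedy outside a set $D$. Then there is a solution $\varphi^*$ that does not use colour $s$ and agrees with $\varphi$ outside $N_{\ell w+2s-1}(D)$. Moreover, $\varphi^*$ can be reached from $\varphi$ through $\varphi$-safe maps, changing one vertex at a time, so that only vertices of $N_{R_s}(D)$ change and each does so at most $9\,\ell q\,b(R_s)(T+1)$ times.
\end{lemma}

\begin{proof}
List $D$ in decreasing order as $u_1>\dots>u_m$, and note that $m<q^\ell$. Let $W_0=\emptyset$ and, for $i\geq 1$, let $W_i=\{v\in V:v\geq u_i\}$. For $0\leq i\leq m$, let $g_i$ be the map that agrees with $\varphi$ on $u_{i+1},\dots,u_m$ and is greedy at all other vertices. Then $g_0=\varphi$. For $i\geq 1$, the map $g_i$ agrees with $\varphi$ outside $W_i$ and is greedy on $W_i$.

Consecutive maps $g_i$ may differ at very many vertices, so we follow them only locally. For $1\leq i\leq m$, let $j(i)\in\{0,\dots,\ell-1\}$ be the position of the least significant non-zero digit of $i$ in base $q$, and let $i^-$ be obtained by replacing this digit with zero. Put
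\[
S_i=\{u_t: i^-<t\leq i^-+q^{j(i)+1},\ t\leq m\}\qquad\text{and}\qquad r_j=(j+1)w.
\]
Thus $u_i\in S_i$. The following facts are immediate from the base $q$ expansion.
\begin{itemize}
\item[(F1)] If $i^->0$, then $j(i^-)>j(i)$ and $S_i\subseteq S_{i^-}$.
\item[(F2)] If $i^-<t\leq i$, then $j(t)\leq j(i)$, $S_t\subseteq S_i$ and $t^-\geq i^-$.
\item[(F3)] Every vertex of $D$ lies in $S_i$ for at most $\ell q$ values of $i$.
\end{itemize}

\begin{claim}\label{claim:states}
There are maps $\theta_0=\varphi,\theta_1,\dots,\theta_m$ such that, for each $i\geq 1$ and with $j=j(i)$,
\begin{itemize}
\item[(A)] $\theta_i=\varphi$ outside $W_i$, while on $W_i$ the map $\theta_i$ is valid and does not use colour $s$;
\item[(B)] $\theta_i=g_i$ on $N_{r_j-2s}(S_i)$;
\item[(C)] $\theta_i=\theta_{i^-}$ outside $N_{r_j+2s-1}(S_i)$;
\item[(D)] $\theta_{i^-}$ is greedy at every vertex of $W_i\setminus S_i$ that lies in $N_{r_{j+1}-2s-1}(S_i)$.
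\end{itemize}
\end{claim}

Suppose that the maps before $\theta_i$ have been constructed. We have $\theta_{i^-}=g_{i^-}$ on $N_{r_{j+1}-2s}(S_i)$. This is clear if $i^-=0$, and otherwise it follows from (F1) and (B). Since $g_{i^-}$ is greedy on $W_i\setminus S_i$, we obtain (D).

On $W_i\setminus S_i$ the map $\theta_{i^-}$ is valid and does not use colour $s$. On $W_{i^-}$ this is (A). Any other vertex of $W_i\setminus S_i$ lies outside $D$, and $\theta_{i^-}$ agrees with $\varphi$ at this vertex and at its parents, so $\theta_{i^-}$ is greedy there.

Both $\theta_{i^-}$ and $g_i$ agree with $\varphi$ outside $W_i$. In the restriction to $W_i$ relative to $\varphi$, we can therefore glue $(\theta_{i^-},g_i)$ along $\dist(\cdot,S_i)-r_j$. Let $\theta_i$ be the result, extended by $\varphi$. Lemma~\ref{lem:glue}(a) gives (B) and (C). Colour $s$ is not used on $W_i\cap S_i$ by (B), and it is not used on $W_i\setminus S_i$ by Lemma~\ref{lem:glue}(b). This gives (A) and proves Claim~\ref{claim:states}.

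\begin{claim}\label{claim:step}
We can pass from $\theta_{i-1}$ to $\theta_i$ through $\varphi$-safe maps so that only vertices of $N_{R_s}(S_i)$ change, each at most $9(T+1)$ times.
\end{claim}

Write $j=j(i)$, $u=u_i$ and $W=W_i\setminus\{u\}$. We first prepare a map in which $u$ is free to change. Let $h$ agree with $\theta_i$ outside $W$ and be greedy on $W$, except that each child of $u$ takes the least open colour different from $\varphi(u)$. By \eqref{eq:three}, $h$ does not use colour $s$ on $W$. By (B), $\theta_i$ is greedy on $W\cap N_{4s}(\{u\})$. So, in the restriction to $W$ relative to $\theta_i$, we can glue $(\theta_i,h)$ along $\dist(\cdot,u)-(2s+1)$. Let $\theta'$ be the result, extended by $\theta_i$. It agrees with $\theta_i$ outside $N_{4s}(\{u\})$ and with $h$ on the children of $u$.

Let $\theta''$ be obtained from $\theta'$ by giving $u$ the colour $\varphi(u)$. No child of $u$ has this colour, so $\theta''$ is still valid on $W$. Hence the four maps
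\[
\theta_{i-1},\quad\theta'',\quad\theta',\quad\theta_i
\]
are valid on $W$ and do not use colour $s$ there. For $\theta_{i-1}$ this follows from (A) and the fact that $\varphi$ is greedy on $W\setminus W_{i-1}$.

By (F2) and (C), all four maps agree with $\theta_{i^-}$ outside $N_{r_j+2s-1}(S_i)$. Put $X=N_{r_j+2s}(S_i)$. As $r_j+2s+K=r_{j+1}-2s-1$, it follows from (D) that all four are greedy at every vertex of $W$ in $N_K(X)\setminus X$.

Now $\theta_{i-1}$ and $\theta''$ both agree with $\varphi$ outside $W$. We join them by Lemma~\ref{lem:ring}, applied to $X\cap W$ in the restriction to $W$ relative to $\varphi$. We then change the colour of $u$, if necessary, to reach $\theta'$. Finally, we join $\theta'$ to $\theta_i$ by Lemma~\ref{lem:ring} in the restriction to $W$ relative to $\theta_i$. Every map along the way is $\varphi$-safe. All changes take place in $N_K(X)\subseteq N_{R_s}(S_i)$, and each vertex changes at most $8(T+1)+1$ times. This proves Claim~\ref{claim:step}.

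Put $\varphi^*=\theta_m$. By (A), and because $\varphi$ is greedy outside $W_m$, it is a solution that does not use colour $s$. By (C), it agrees with $\varphi$ outside $N_{\ell w+2s-1}(D)$. By (F3), a given vertex lies in $N_{R_s}(S_i)$ for at most $\ell q\,b(R_s)$ values of $i$. The lemma now follows from Claim~\ref{claim:step}.
\end{proof}

We can now complete the induction and prove the theorem.

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $s\geq 3$, assume the proposition for $s-1$ colours, and let $\varphi$ and $\psi$ be the two solutions. Apply Lemma~\ref{lem:clear} to each of them. Since $\varphi$ and $\psi$ are solutions, so is every $\varphi$-safe or $\psi$-safe map. The resulting solutions $\varphi^*$ and $\psi^*$ do not use colour $s$. Outside $X=N_{\ell w+2s}(D)$ they agree and are greedy. So Lemma~\ref{lem:ring} joins them inside $N_K(X)\subseteq N_{R_s}(D)$. Altogether each vertex changes at most
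\[
18\,\ell q\,b(R_s)(T+1)+4(T+1)\leq T_s
\]
times.
\end{proof}

In particular, Lemmas~\ref{lem:freeze}--\ref{lem:clear} hold for every $s\geq 3$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Components can be treated one after another, so we may assume that $G$ is connected and has at most $n$ vertices. Order its vertices so that each has at most $d$ parents, and put $f(v,c)=p_c+1$. Since $p_1\geq\dots\geq p_s$, the hypothesis of the theorem gives \eqref{eq:spare}.

We regard the two given partitions as maps $\varphi$ and $\psi$. Every solution is a $(p_1,\dots,p_s)$-partition. So is every $\varphi$-safe or $\psi$-safe map, because its $c$th part is obtained from a $p_c$-degenerate graph by repeatedly adding a vertex with at most $p_c$ neighbours. Apply Lemma~\ref{lem:clear} to $\varphi$ and to $\psi$ with $D=V(G)$, and then Lemma~\ref{lem:ring} with $X=V(G)$. As above, each vertex moves at most $T_s$ times.

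By \eqref{eq:rec}, there is a constant $c_s$ such that
\begin{equation}\label{eq:final}
R_s\leq c_s\ell^{s-2}\qquad\text{and}\qquad T_s\leq\bigl(21\,\ell q\,b(R_s)\bigr)^{s-2}.
\end{equation}
Take $q=\lfloor n^{1/\ell}\rfloor+1$, so that $n<q^\ell$. As $b(r)\leq\Delta^{r+1}$, we obtain
\[
\log T_s=O_s\Bigl(\frac{\log n}{\ell}+\ell^{s-2}\log\Delta\Bigr).
\]
The choice $\ell=\lceil(\log n/\log\Delta)^{1/(s-1)}\rceil$ gives the stated bound.
\end{proof}

\section{A quadratic lower bound for one spare colour}\label{section:lower}

To prove Theorem~\ref{thm:lower}, we measure how much a colouring is twisted along a path. This is a non-commutative version of the usual height argument for $3$-colourings of paths~\cite{cereceda,lignos}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ have vertices $v_1,\dots,v_n$, with $v_i$ adjacent to $v_j$ when $0<|i-j|\leq d$. It is $d$-degenerate and has maximum degree at most $2d$. Let $\Gamma$ be the free product of $d+1$ groups of order two, with generators $x_i$ indexed modulo $d+1$, and write $|\cdot|$ for word length in $\Gamma$.

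Put $m=n-d-1$ and $L=\lceil m/2\rceil$. Given a $(d+2)$-colouring $\varphi$ and $1\leq i\leq m$, let $y_i=x_i$ if $\varphi(v_i)\neq\varphi(v_{i+d+1})$, and let $y_i$ be the identity otherwise. Define
\[
\Phi(\varphi)=\sum_{t=0}^{m-L}|y_{t+1}y_{t+2}\cdots y_{t+L}|.
\]
If $v_i$ is coloured with $i$ modulo $d+1$, then $\Phi=0$. If $v_i$ is coloured with $i$ modulo $d+2$, then every product is a reduced word of length $L$, and $\Phi=L(m-L+1)\geq m^2/4$. It remains to show that one move changes $\Phi$ by at most $2d+2$.

Suppose that $v_j$ moves from colour $c$ to colour $c'$. Any $d$ consecutive neighbours of $v_j$ use all colours except $c$ and $c'$. So each of $v_{j-d-1}$ and $v_{j+d+1}$, if it exists, has colour $c$ or $c'$. Hence the move multiplies each of $y_{j-d-1}$ and $y_j$, if it exists, by $x_j$, and it changes no other $y_i$.

If $j-d-1<i<j$ and $1\leq i\leq m$, then the cliques $\{v_i,\dots,v_{i+d}\}$ and $\{v_{i+1},\dots,v_{i+d+1}\}$ both contain $v_j$. Before the move both miss exactly the colour $c'$, so $y_i$ is the identity. Therefore a product that contains both or neither of $y_{j-d-1}$ and $y_j$ is unchanged. A product that contains exactly one of them is multiplied by $x_j$ at one end, and there are at most $2d+2$ such products.
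\end{proof}

\section{Concluding remarks}

The maximum degree enters Section~\ref{section:upper} only through the growth function $b(r)$. If $b(r)$ is bounded by a polynomial, then we can take $q=2$ and $\ell=\lfloor\log_2n\rfloor+1$ in \eqref{eq:final}. This applies, for example, to finite subgraphs of the lattice $\mathbb{Z}^d$ with $d+3$ colours.

\begin{proposition}
In the setting of Theorem~\ref{thm:main}, suppose that every ball of radius $r$ in $G$ has at most $(r+1)^a$ vertices. Then each vertex needs to move only $(2\log n)^{O_{s,a}(1)}$ times.
\end{proposition}

The method also applies to partitions of a digraph into acyclic sets. Suppose that the vertices can be ordered so that each has at most $d$ earlier in-neighbours or at most $d$ earlier out-neighbours. Take the smaller of these two sets as its parents, and let all capacities be one. The last vertex of a monochromatic directed cycle then has a parent of its own colour. So if $\varphi$ is a partition into acyclic sets, then so is every $\varphi$-safe map, and the bound of Theorem~\ref{thm:main} holds for partitions into $s\geq d+3$ acyclic sets.

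We have not settled Cereceda's conjecture, for two reasons. First, Theorem~\ref{thm:main} gives a quadratic bound only when $\Delta\leq n^{c}$ for some $c=c(s)>0$. The ring in Lemma~\ref{lem:ring} has to keep away from $X$ along edges in both directions, and a vertex of large degree may then lie in too many rings. Second, we use two spare colours: one is absent from $X$, and the other is spent on the walls in Lemma~\ref{lem:glue}. By Theorem~\ref{thm:lower}, no argument as local as ours can work with only one. However, the obstruction in that theorem is carried by a chain of overlapping cliques, and we expect that it costs a factor $n$ once rather than once per colour. This suggests the following weak form of Cereceda's conjecture as the next step.

\begin{conjecture}
For fixed $d$ and $\Delta$, every $d$-degenerate graph $G$ with $n$ vertices and maximum degree at most $\Delta$ satisfies $\operatorname{diam}\mathcal{R}_{d+2}(G)\leq n^{2+o(1)}$.
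\end{conjecture}

\end{document}
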